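\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Yc}{{\mathcal Y}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\de}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\one}{{\bf 1}}
\newcommand{\hotimes}{\widehat{\otimes}}
\newcommand{\norm}[1]{\Vert #1\Vert}

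\begin{document}

\title[Weak sequential completeness of $A_p(G)$]
{Transference for $L^p$ representations and weak sequential completeness of Fig\`a-Talamanca--Herz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fig\`a-Talamanca--Herz algebra; weak sequential completeness; Sidon set; idempotent theorem; transference}
\subjclass[2020]{Primary 43A15; Secondary 22D12, 43A46, 46B03}

\begin{abstract}
We answer in the negative the question whether the Fig\`a-Talamanca--Herz algebras $A_p(G)$ with $p\ne2$ are weakly sequentially complete.
They contain $c_0$ whenever $G$ is non-compact and is either nilpotent (for instance $\ZZ$ or $\RR$), or a connected reductive Lie group, or a discrete group with an infinite abelian subgroup.
We also show that the indicator function of any Sidon set is a multiplier of $A_p$, so that Cohen's idempotent theorem fails for every $p\ne2$.
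On the other hand, we exhibit a non-compact group all of whose algebras $A_p(G)$ are weakly sequentially complete.
The proofs use analytic Riesz products of intertwining operators, and transference between the $L^p$ and $L^2$ realizations of a representation.
\end{abstract}

\maketitle

\section{Introduction}

The Fourier algebra $A_2(G)$ of a locally compact group $G$ is the predual of a von Neumann algebra.
It is therefore weakly sequentially complete, that is, its weakly Cauchy sequences converge weakly.
In particular it contains no sequence $(u_j)_{j\ge1}$ such that
\begin{equation}\label{c0}
\inf_j\norm{u_j}>0\quad\text{and}\quad
\Big\Vert\sum_{j=1}^n z_ju_j\Big\Vert\le C\max_j\vert z_j\vert
\quad(n\ge1,\ z_j\in\CC),
\end{equation}
because any such sequence has a subsequence equivalent to the unit vector basis of $c_0$ by \cite{BP58}.
No von Neumann algebra is available for the Fig\`a-Talamanca--Herz algebras $A_p(G)$ with $p\ne2$, and it is an old question whether they are weakly sequentially complete.
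This property comes up repeatedly in the study of their duals and biduals; see for instance \cite{Gr87}, \cite{LP89}, \cite{Fo93}, and \cite{DU24}.
It is known to hold for compact groups, and more generally for the functions supported in a fixed compact set (see \cite{Gr87}).
As far as we know, the question had not been decided for any non-compact group, not even for~$\ZZ$.

Our main result (Theorem~\ref{main}) is that for every $p\ne2$ the algebra $A_p(G)$ contains $c_0$ if $G$ is a non-compact nilpotent group, a non-compact connected reductive Lie group, or a discrete group with an infinite abelian subgroup.
For nilpotent groups and connected reductive Lie groups, weak sequential completeness is thus equivalent to compactness.
Some hypothesis on the group is needed for this equivalence, since there is a non-compact metabelian group whose algebras $A_p(G)$ are all weakly sequentially complete (Theorem~\ref{fell}).

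For $G=\ZZ$ the sequence in \eqref{c0} can be taken to be the point masses at the powers of~$2$.
In dual terms, if convolution by $k$ is bounded on $\ell^p(\ZZ)$ and $p\ne2$, then
\begin{equation}\label{lacunary}
\sum_{j\ge0}\vert k(2^j)\vert\le C_p\sup_{\norm{a}_p\le1}\norm{k*a}_p .
\end{equation}
For $p=2$, by a classical theorem of Banach, $(k(2^j))_{j\ge0}$ can be any square-summable sequence.
We prove that inequality \eqref{lacunary} characterizes the Sidon sets in every discrete abelian group (Theorem~\ref{sidon}).

This settles a second problem.
By the theorems of Cohen \cite{Co60a} and Host \cite{Ho86}, the idempotents of the Fourier--Stieltjes algebra are the indicator functions of the sets in the coset ring.
For amenable $G$ this leads to a description of the closed ideals of $A_2(G)$ that have bounded approximate identities \cite[Th.~2.3]{FKLS03}.
Runde \cite{Ru07} sought analogues for $A_p(G)$, and obtained them for idempotents of norm~$1$ and approximate identities bounded by~$1$ (see also \cite{FR08}).
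We show that without a restriction on the norm both statements are false for every $p\ne2$, already on~$\ZZ$ (Corollary~\ref{cohen}).
Idempotent multipliers outside the coset ring were known on free groups \cite{Le74}, where they exist even for $p=2$ and are due to non-amenability.

One step of our proof for semisimple groups is in the spirit of the work of Belti\c t\u a, Belti\c t\u a and Gal\'e \cite{BBG18}.
They study a Banach space representation through a dense space of vectors that it shares with a unitary representation, and they use the fact that one set of formulas can define isometric representations on all $L^p$ spaces, with properties depending on~$p$.
In that step, compactly supported vectors play the role of smooth vectors.
In our main estimate, intertwining operators carry an elementary property of two-dimensional $\ell^p$ over to an arbitrary $L^p$ representation (Proposition~\ref{riesz}).
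For semisimple groups, the unitary representation on compactly supported vectors then shows that the resulting coefficients belong to $A_p(G)$ (Lemma~\ref{transfer}).

Two older ideas also enter.
The two-dimensional property is a quantitative form of the fact that hermitian operators on $\ell^p$ are diagonal when $p\ne2$ \cite{Ta69}.
Extracting the linear part of a Riesz product by complex analysis is a device from Pisier's work on $K$-convexity \cite{Pi82}.

\subsection*{Notation}
Banach spaces are complex, $1<p<\infty$, and $1/p+1/p'=1$.
We write $\langle a,b\rangle=\int ab$ for the pairing of $L^p$ with $L^{p'}$, and adjoints refer to this bilinear pairing.
The indicator function of a set $E$ is $\chi_E$, and $\delta_x:=\chi_{\{x\}}$.

A locally compact group $G$ has unit element $\one$ and a left Haar measure $E\mapsto\vert E\vert$, and we put $(\lambda(g)a)(x):=a(g^{-1}x)$.
The space $A_p(G)$ is the range of the map
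$$
Q\colon L^p(G)\hotimes L^{p'}(G)\to C_0(G),\quad Q(a\otimes b):=\langle\lambda(\cdot)a,b\rangle,
$$
with the quotient of the projective norm.
It is a Banach algebra under pointwise multiplication, and it has a bounded approximate identity if $G$ is amenable \cite{He73}.
It is immediate from the definition that $\norm{u}_\infty\le\norm{u}_{A_p}$, that left and right translations act isometrically and continuously on $A_p(G)$, and that the inversion of $G$ induces an isometry of $A_p(G)$ onto $A_{p'}(G)$.

For a compact subgroup $K\subseteq G$ with normalized Haar measure, let $E_K:=\int_K\lambda(k)\de k$.
If $u=Q(a\otimes b)$, then
\begin{equation}\label{average}
Q(E_Ka\otimes b)(g)=\int_Ku(gk)\de k,\qquad Q(a\otimes E_Kb)(g)=\int_Ku(kg)\de k .
\end{equation}

\section{Weak sequential completeness fails for $p\ne2$}

We first prove the upper estimate in \eqref{c0} for coefficients of a general class of representations.
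The structure of the group is used afterwards, to choose a representation for which the lower estimate holds too.

\begin{definition}
Let $\pi$ be a representation of $G$ by isometries of a space $L^p(X)$.
For $\xi\in L^p(X)$ and $\eta\in L^{p'}(X)$ put $c_{\xi,\eta}:=\langle\pi(\cdot)\xi,\eta\rangle$.
We call $\pi$ \emph{subordinate} if for all $\xi$ and $\eta$ one has
$$
c_{\xi,\eta}\in A_p(G)\quad\text{and}\quad\norm{c_{\xi,\eta}}_{A_p}\le\norm{\xi}_p\norm{\eta}_{p'} .
$$
\end{definition}

The representation $\lambda$ on $L^p(G)$ is subordinate by the definition of $A_p(G)$.
Our estimates involve the constant
$$
r_p:=\max\{ts^{p-1}-st^{p-1}\mid s,t\ge0,\ s^p+t^p=1\}.
$$
Note that $r_2=0$, while $r_p>0$ for $p\ne2$.

\begin{lemma}\label{twopoint}
Let $p\ne2$, and let $\Pc$ be the set of Laurent polynomials
$$
(\alpha_0+\alpha_1T)(\beta_0+\beta_1T^{-1})
\quad\text{with}\quad
\vert\alpha_0\vert^p+\vert\alpha_1\vert^p=\vert\beta_0\vert^{p'}+\vert\beta_1\vert^{p'}=1 .
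$$
Then the convex hull of $\Pc$ contains $1+zT$ for every $z\in\CC$ with $\vert z\vert\le r_p$.
\end{lemma}

\begin{proof}
Choose $s,t$ at which the maximum is attained, and put $c:=ts^{p-1}$ and $d:=st^{p-1}$, so that $c-d=r_p$.
Let $\vert\zeta\vert=1$.
Taking $\alpha=(s,t\zeta)$ and $\beta=(s^{p-1},t^{p-1}\bar\zeta)$, we see that
$$
P_1:=1+c\zeta T+d\bar\zeta T^{-1}\in\Pc .
$$
Interchanging $s$ and $t$ and replacing $\zeta$ by $-\zeta$, we get
$$
P_2:=1-d\zeta T-c\bar\zeta T^{-1}\in\Pc .
$$
Now $(cP_1+dP_2)/(c+d)=1+r_p\zeta T$.
This proves the assertion for $\vert z\vert=r_p$, and the rest follows by convexity.
\end{proof}

\begin{proposition}\label{riesz}
Let $p\ne2$ and let $\pi$ be a subordinate representation of $G$ on $L^p(X)$.
Let $U_1,\dots,U_n$ be surjective linear isometries of $L^p(X)$ that commute with each other and with $\pi(G)$, and put $V_j:=(U_j^{-1})^*$.
For $S\subseteq\{1,\dots,n\}$ write $U_S:=\prod_{j\in S}U_j$ and $V_S:=\prod_{j\in S}V_j$.

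Let $\xi\in L^p(X)$ and $\eta\in L^{p'}(X)$.
Assume that the $2^n$ functions $U_S\xi$ have pairwise disjoint supports, and that so do the $2^n$ functions $V_S\eta$.
Then for all $z_1,\dots,z_n\in\CC$ one has
$$
\Big\Vert\sum_{j=1}^nz_jc_{U_j\xi,\eta}\Big\Vert_{A_p}\le r_p^{-1}\norm{\xi}_p\norm{\eta}_{p'}\max_j\vert z_j\vert .
$$
\end{proposition}

\begin{proof}
We may assume that $\norm{\xi}_p=\norm{\eta}_{p'}=1$ and $\max_j\vert z_j\vert\le1$.
For Laurent polynomials $P_1,\dots,P_n$ put
$$
\Phi(P_1,\dots,P_n):=c_{P_1(U_1)\cdots P_n(U_n)\xi,\,\eta}\in A_p(G).
$$
Suppose first that $P_j=(\alpha_0^j+\alpha_1^jT)(\beta_0^j+\beta_1^jT^{-1})\in\Pc$ for every $j$, and let
$$
a:=\prod_{j=1}^n(\alpha_0^j+\alpha_1^jU_j)\,\xi,\qquad
b:=\prod_{j=1}^n(\beta_0^j+\beta_1^jV_j)\,\eta .
$$
Expanding the product and using disjointness of the supports, we find
$\norm{a}_p^p=\prod_j(\vert\alpha_0^j\vert^p+\vert\alpha_1^j\vert^p)=1$.
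In the same way $\norm{b}_{p'}=1$.
The operators $V_j^*=U_j^{-1}$ commute with $\pi(G)$ and with $U_1,\dots,U_n$, so $c_{a,b}=\Phi(P_1,\dots,P_n)$.
Since $\pi$ is subordinate, it follows that
\begin{equation}\label{multi}
\norm{\Phi(P_1,\dots,P_n)}_{A_p}\le1 .
\end{equation}

The map $\Phi$ is multilinear, hence \eqref{multi} remains true when each $P_j$ is in the convex hull of~$\Pc$.
By Lemma~\ref{twopoint}, the $A_p(G)$-valued polynomial
$$
F(w):=\Phi(1+wz_1T,\dots,1+wz_nT)
$$
therefore satisfies $\norm{F(w)}_{A_p}\le1$ for all $w\in\CC$ with $\vert w\vert\le r_p$.
Cauchy's inequality gives $\norm{F'(0)}_{A_p}\le r_p^{-1}$, and $F'(0)=\sum_jz_jc_{U_j\xi,\eta}$.
\end{proof}

In the first application the intertwining operators are right translations.

\begin{lemma}\label{invariant}
Let $p\ne2$.
Assume that $G$ has a closed non-compact abelian subgroup $H$ and a compact neighborhood $W$ of $\one$ with $hWh^{-1}=W$ for all $h\in H$.
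Then $A_p(G)$ contains a sequence satisfying \eqref{c0}.
\end{lemma}

\begin{proof}
We choose $h_1,h_2,\ldots\in H$ so that the sets $Wh_S$ are pairwise disjoint, where $S$ runs over the finite sets of indices and $h_S:=\prod_{j\in S}h_j$.
If $h_1,\dots,h_{n-1}$ have been chosen and $L$ is the union of the corresponding sets $Wh_S$, it suffices to take $h_n\in H$ outside the compact set $L^{-1}L$.

For $h\in H$ one has $\vert Wh\vert=\vert hW\vert=\vert W\vert$, so the modular function of $G$ is trivial on~$H$.
Hence $(U_ja)(x):=a(xh_j^{-1})$ defines commuting surjective isometries of $L^p(G)$, which commute with $\lambda(G)$.
The operators $V_j$ are given by the same formula on $L^{p'}(G)$.
For $\xi=\eta=\chi_W$ one has $U_S\xi=V_S\eta=\chi_{Wh_S}$.
So Proposition~\ref{riesz} gives the upper estimate in \eqref{c0} for the functions
$$
u_j(g):=\langle\lambda(g)U_j\xi,\eta\rangle=\vert gWh_j\cap W\vert .
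$$
The lower estimate holds because $\norm{u_j}_{A_p}\ge u_j(h_j^{-1})=\vert W\vert$.
\end{proof}

For semisimple groups we replace $G$ by a homogeneous space, which has other intertwining operators.
We then have to show that the new representation is subordinate, and for this we use its unitary realization.
The information to be transferred is the Kunze--Stein phenomenon \cite{Cw78}: if $G$ is a connected semisimple Lie group with finite center and $q>2$, then $A_2(G)$ is continuously contained in $L^q(G)$.

\begin{lemma}\label{transfer}
Let $G$ be a connected semisimple Lie group with finite center.
Let $H$ be a closed amenable subgroup such that $X:=G/H$ has a nonzero invariant Radon measure~$\omega$.
If $1<p<2$, then the representation $\pi(g)\xi:=\xi(g^{-1}\cdot)$ on $L^p(X,\omega)$ is subordinate.
\end{lemma}

\begin{proof}
Let $\Dc$ be the space of bounded Borel functions on $X$ with compact support.
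It is dense in $L^q(X)$ for $1<q<\infty$, and the action of $G$ on $\Dc$ does not depend on~$q$.
Fix $\xi,\eta\in\Dc$.

Choose a Borel section $s\colon X\to G$.
The bijection $(x,h)\mapsto s(x)h$ carries the product of $\omega$ and a suitable left Haar measure of $H$ to the Haar measure of~$G$.
One has $g^{-1}s(x)=s(g^{-1}x)\kappa(g,x)$ with $\kappa(g,x)\in H$.
Let $(F_i)$ be a F\o lner sequence in $H$, and define
$$
\xi_i(s(x)h):=\xi(x)\chi_{F_i}(h),\qquad\eta_i(s(x)h):=\eta(x)\chi_{F_i}(h).
$$
By dominated convergence, the functions
$$
v_i(g):=\frac{\langle\lambda(g)\xi_i,\eta_i\rangle}{\vert F_i\vert}
=\int_X\xi(g^{-1}x)\eta(x)\frac{\vert\kappa(g,x)^{-1}F_i\cap F_i\vert}{\vert F_i\vert}\,\de\omega(x)
$$
converge pointwise to $c_{\xi,\eta}$.
Moreover
\begin{equation}\label{allq}
\norm{v_i}_{A_q}\le\norm{\xi}_q\norm{\eta}_{q'}\quad\text{for every }q\in(1,\infty).
\end{equation}
We use \eqref{allq} first for $q=2$.
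Since $p'>2$, the Kunze--Stein phenomenon shows that $(v_i)$ is bounded in $L^{p'}(G)$.
Hence $v_i\to c_{\xi,\eta}$ weakly in $L^{p'}(G)$.

Let $f\in C_c(G)$ be nonnegative with integral $1$, and put
$$
(R_fv)(g):=\int_Gf(y)v(gy)\de y=\langle\lambda(g)f,v\rangle .
$$
The first expression shows that $R_f$ is a contraction of $A_p(G)$.
The second shows that $R_f$ is bounded from $L^{p'}(G)$ to $A_p(G)$.
Therefore $R_fc_{\xi,\eta}\in A_p(G)$, and $R_fv_i\to R_fc_{\xi,\eta}$ weakly in $A_p(G)$.
Using now \eqref{allq} for $q=p$, we obtain
\begin{equation}\label{smoothed}
\norm{R_fc_{\xi,\eta}}_{A_p}\le\norm{\xi}_p\norm{\eta}_{p'}\qquad(\xi,\eta\in\Dc).
\end{equation}

It remains to remove $R_f$.
Let $\Dc_0\subseteq\Dc$ be the linear span of all vectors $\pi(f)\xi$ with $f$ as above and $\xi\in\Dc$.
This space is dense in $L^p(X)$.
Since $R_fc_{\xi,\eta}=c_{\pi(f)\xi,\eta}$, one has $c_{\xi,\eta}\in A_p(G)$ for $\xi\in\Dc_0$ and $\eta\in\Dc$.
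For such vectors $R_fc_{\xi,\eta}\to c_{\xi,\eta}$ in $A_p(G)$ as the support of $f$ shrinks to~$\one$.
Thus \eqref{smoothed} gives $\norm{c_{\xi,\eta}}_{A_p}\le\norm{\xi}_p\norm{\eta}_{p'}$ on $\Dc_0\times\Dc$.
The general case follows by density, because $A_p(G)$ is complete and convergence in it implies pointwise convergence.
\end{proof}

\begin{lemma}\label{semisimple}
Let $p\ne2$ and let $G$ be a non-compact connected semisimple Lie group with finite center.
Then $A_p(G)$ contains a sequence satisfying \eqref{c0}.
\end{lemma}

\begin{proof}
Since $A_p(G)$ and $A_{p'}(G)$ are isometric, we may assume $p<2$.
Let $G=KAN$ be an Iwasawa decomposition and $P=MAN$ the corresponding minimal parabolic subgroup, which is amenable.
Let $m$ be the $K$-invariant probability measure on $B:=G/P$.
We use the following standard facts; see \cite[Ch.~I, \S5 and Ch.~IV, \S6]{Hl84}.
\begin{enumerate}[(a)]
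\item The map $y\mapsto yP$ identifies the opposite nilpotent group $\bar N$ with an open subset of $B$ of full measure.
For a suitable Haar measure on $\bar N$ one has $\de m=w(y)\de y$, where $w$ is continuous, $0<w\le1$, and $w(\one)=1$.
\item One has $\int_{\bar N}w(y)^\theta\de y<\infty$ for every $\theta>1/2$.
This is the convergence of the integral that defines Harish-Chandra's $c$-function.
\item There is a one-parameter subgroup $(a_\tau)_{\tau\in\RR}$ of $A$ such that the automorphism $\gamma_\tau(y):=a_\tau ya_\tau^{-1}$ of $\bar N$ has Jacobian $\ee^{-\tau}$, and $\gamma_\tau(y)\to\one$ as $\tau\to+\infty$ for every $y\in\bar N$.
\end{enumerate}
Put $\sigma(g,x):=\log\frac{\de(g_*m)}{\de m}(x)$ for $g\in G$ and $x\in B$.
This smooth function vanishes for $g\in K$ and satisfies $\sigma(gh,x)=\sigma(g,x)+\sigma(h,g^{-1}x)$.
Since $a_\tau$ acts on $\bar N\subseteq B$ as $\gamma_\tau$, one has
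\begin{equation}\label{cocycle}
\ee^{\sigma(a_\tau,\gamma_\tau(y))}=\ee^{\tau}\,\frac{w(y)}{w(\gamma_\tau(y))} .
\end{equation}

\emph{The upper estimate.}
Consider the Maharam extension $X:=B\times\RR$, on which $G$ acts by
$$
g^{-1}\cdot(x,t):=(g^{-1}x,\,t-\sigma(g,x)).
$$
The measure $\de\omega:=\ee^t\de m(x)\de t$ is invariant.
The action is transitive, because $a_\tau$ fixes the base point $o\in B$ and $\sigma(a_\tau,o)=\tau$ by \eqref{cocycle}.
The stabilizer of $(o,0)$ is a closed subgroup of $P$, hence amenable.
By Lemma~\ref{transfer}, the representation $\pi$ of $G$ on $L^p(X,\omega)$ is subordinate.

The operators $(U_\tau\xi)(x,t):=\ee^{\tau/p}\xi(x,t+\tau)$ form a one-parameter group of isometries of $L^p(X,\omega)$ commuting with $\pi(G)$.
The operator $(U_\tau^{-1})^*$ is given by the same formula with $p'$ in place of~$p$.
Take the unit vectors
$$
\xi(x,t):=\ee^{-t/p}\chi_{[0,1]}(t),\qquad\eta(x,t):=\ee^{-t/p'}\chi_{[0,1]}(t),
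$$
and put $u_\tau:=c_{U_\tau\xi,\eta}$.
The sums of the finite subsets of $\{2^j\mid j\ge1\}$ are distinct even integers.
So Proposition~\ref{riesz} applies to the operators $U_{2^j}$, and the sequence $(u_{2^j})_{j\ge1}$ satisfies the upper estimate in \eqref{c0}.

\emph{The lower estimate.}
The functions $u_\tau$ are bi-invariant under $K$.
With $\Lambda(t):=\max\{1-\vert t\vert,0\}$, integration in $t$ gives
$$
u_\tau(g)=\int_B\Lambda(\sigma(g,x)-\tau)\,\ee^{\sigma(g,x)/p}\de m(x).
$$
We compare them with $\varphi(g):=\int_B\ee^{\sigma(g,x)/p}\de m(x)$ by means of Herz's majorization principle \cite{He70}, which we recall.
Given $a\in L^p(G)$ and $b\in L^{p'}(G)$, write the images of the measures $\vert a\vert^p\de g$ and $\vert b\vert^{p'}\de g$ under $G\to B$ as $\tilde a^p\de m$ and $\tilde b^{p'}\de m$.
H\"older's inequality on the fibers gives
$$
\vert\langle\lambda(g)a,b\rangle\vert\le\int_B\tilde a(g^{-1}x)\,\ee^{\sigma(g,x)/p}\,\tilde b(x)\de m(x).
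$$
Since $K$ is transitive on $B$, the average of the right-hand side over $KgK$ equals $\varphi(g)\int\tilde a\,\de m\int\tilde b\,\de m$, which is at most $\varphi(g)\norm{a}_p\norm{b}_{p'}$.
Hence
\begin{equation}\label{herz}
\vert u(g)\vert\le\varphi(g)\norm{u}_{A_p}\quad\text{for every $K$-bi-invariant }u\in A_p(G).
\end{equation}

For any bounded continuous function $F$ on $\RR$, the substitution $x=\gamma_\tau(y)$ and \eqref{cocycle} yield
\begin{multline*}
\ee^{\tau/p'}\int_BF(\sigma(a_\tau,x)-\tau)\,\ee^{\sigma(a_\tau,x)/p}\de m(x)\\
=\int_{\bar N}F\Big(\log\frac{w(y)}{w(\gamma_\tau(y))}\Big)w(y)^{1/p}w(\gamma_\tau(y))^{1/p'}\de y .
\end{multline*}
Since $1/p>1/2$, facts (a)--(c) and dominated convergence show that this tends to $\int_{\bar N}F(\log w)w^{1/p}\de y$ as $\tau\to+\infty$.
We take $F=\Lambda$ and $F=1$, and obtain from \eqref{herz} that
$$
\liminf_{\tau\to+\infty}\norm{u_\tau}_{A_p}\ge\lim_{\tau\to+\infty}\frac{u_\tau(a_\tau)}{\varphi(a_\tau)}
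=\frac{\int_{\bar N}\Lambda(\log w)\,w^{1/p}\de y}{\int_{\bar N}w^{1/p}\de y}.
$$
The last number is positive because $w$ is continuous and $w(\one)=1$.
Thus $(u_{2^j})$ satisfies \eqref{c0} after finitely many terms are discarded.
\end{proof}

In the next statement, a Lie group is called reductive if its Lie algebra is.

\begin{theorem}\label{main}
Let $1<p<\infty$ with $p\ne2$, and let $G$ be a non-compact locally compact group that satisfies one of the following conditions:
\begin{enumerate}[{\rm(i)}]
\item\label{main1} $G$ is nilpotent;
\item\label{main2} $G$ is a connected reductive Lie group;
\item\label{main3} $G$ is discrete and has an infinite abelian subgroup.
\end{enumerate}
Then $A_p(G)$ has a closed subspace isomorphic to $c_0$.
In particular, it is not weakly sequentially complete.
\end{theorem}

\begin{proof}
By \cite{BP58} it suffices to find a sequence satisfying \eqref{c0}.
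In case \eqref{main3} we apply Lemma~\ref{invariant} with $W=\{\one\}$.
The same lemma applies to every group with non-compact center.

Next let $K$ be a compact normal subgroup of $G$.
The spaces $L^p(G/K)$ and $L^{p'}(G/K)$ are the ranges of $E_K$ in $L^p(G)$ and $L^{p'}(G)$, so composition with the quotient map is a contraction $A_p(G/K)\to A_p(G)$.
Since $E_K$ commutes with $\lambda(G)$, one has $Q(E_Ka\otimes b)=Q(E_Ka\otimes E_Kb)$.
By \eqref{average}, averaging over $K$ is therefore a contractive left inverse of that map.
Thus $A_p(G/K)$ embeds isometrically in $A_p(G)$, and we may replace $G$ by $G/K$.

In case \eqref{main1}, let $K$ be the last compact term of the upper central series of $G$, which starts with $\{\one\}$ and ends with~$G$.
Then $G/K$ has non-compact center.
In case \eqref{main2} we may assume that the center $Z$ of $G$ is compact.
Then $G/Z$ is a non-compact connected semisimple Lie group with trivial center, and Lemma~\ref{semisimple} applies.
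\end{proof}

\begin{remark}
Together with the known case of compact groups, recalled in Example~\ref{compact} below, Theorem~\ref{main} gives a complete answer for several classes of groups.
Let $p\ne2$.
If $G$ is abelian, nilpotent, or a connected reductive Lie group, then $A_p(G)$ is weakly sequentially complete if and only if $G$ is compact.

If $G$ is a discrete group that is linear or elementary amenable, then $A_p(G)$ is weakly sequentially complete if and only if $G$ is finite.
Indeed, the torsion groups in these two classes are locally finite, by Schur's theorem and by \cite{Ch80}, and an infinite locally finite group has an infinite abelian subgroup \cite{HK64}.
\end{remark}

\section{The idempotent theorem fails for $p\ne2$}

On a discrete abelian group $\Gamma$ we can determine exactly which sets of point masses satisfy \eqref{c0}.
Let $CV_p(\Gamma)$ be the space of functions $k$ on $\Gamma$ for which $a\mapsto k*a$ is bounded on $\ell^p(\Gamma)$, with the operator norm.
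By \cite{FT65} it is isometrically the dual of $A_p(\Gamma)$, the pairing with a finitely supported function $u$ being $\sum_xk(x)u(x)$.

A set $E\subseteq\Gamma$ is a \emph{Sidon set} if there is a constant $C$ with $\norm{k}_1\le C\norm{\widehat k}_\infty$ for all functions $k$ with finite support in~$E$.
A set is \emph{quasi-independent} if its finite subsets have pairwise distinct sums.
We need the following theorem of Bourgain \cite{Bo85}, which is a weighted form of a theorem of Pisier \cite{Pi83}.
If $E$ is a Sidon set with $0\notin E$, then there is $\varepsilon>0$ such that for every finite $F\subseteq E$ and every $k\colon F\to\CC$ there is a quasi-independent set $F'\subseteq F$ with
\begin{equation}\label{bourgain}
\sum_{x\in F'}\vert k(x)\vert\ge\varepsilon\sum_{x\in F}\vert k(x)\vert .
\end{equation}

\begin{theorem}\label{sidon}
Let $\Gamma$ be a discrete abelian group, $E\subseteq\Gamma$, and $1<p<\infty$ with $p\ne2$.
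The following conditions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item\label{sidon1} $E$ is a Sidon set.
\item\label{sidon2} There is a constant $C$ with $\sum_{x\in E}\vert k(x)\vert\le C\norm{k}_{CV_p}$ for all $k\in CV_p(\Gamma)$.
\item\label{sidon3} There is a constant $C$ with $\norm{u}_{A_p}\le C\norm{u}_\infty$ for all functions $u$ on $\Gamma$ with finite support in~$E$.
\end{enumerate}
If $E$ is quasi-independent, then these conditions hold with $C=r_p^{-1}$.
\end{theorem}

\begin{proof}
By duality, \eqref{sidon2} and \eqref{sidon3} are equivalent, with the same constant.

Let $\{x_1,\dots,x_n\}$ be quasi-independent.
Then Proposition~\ref{riesz} applies to $\pi=\lambda$, $U_j=\lambda(-x_j)$, and $\xi=\eta=\delta_0$, and one has $c_{U_j\xi,\eta}=\delta_{x_j}$.
So quasi-independent sets satisfy \eqref{sidon3}, and hence \eqref{sidon2}, with $C=r_p^{-1}$.

Assume \eqref{sidon1} and let $k\in CV_p(\Gamma)$.
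By \eqref{bourgain} and the preceding paragraph, $\sum_{x\in F}\vert k(x)\vert\le(\varepsilon r_p)^{-1}\norm{k}_{CV_p}$ for every finite $F\subseteq E\setminus\{0\}$.
Since also $\vert k(0)\vert\le\norm{k}_{CV_p}$, we obtain \eqref{sidon2}.

Conversely, assume \eqref{sidon2} and let $k$ have finite support in~$E$.
With $\theta:=2/\max\{p,p'\}$, the Riesz--Thorin theorem gives
$$
\norm{k}_1\le C\norm{k}_{CV_p}\le C\norm{k}_1^{1-\theta}\norm{\widehat k}_\infty^\theta .
$$
Hence $\norm{k}_1\le C^{1/\theta}\norm{\widehat k}_\infty$, which is \eqref{sidon1}.
\end{proof}

The point of condition \eqref{sidon2} is that $k$ need not be supported in~$E$.
Taking $E=\{2^j\mid j\ge0\}$ gives \eqref{lacunary} with $C_p=r_p^{-1}$.

Every infinite abelian group contains an infinite quasi-independent set, by the inductive choice made in the proof of Lemma~\ref{invariant}.
So the next result applies to every group in Theorem~\ref{main}\eqref{main3}.
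The \emph{coset ring} of a discrete group is the ring of sets generated by the cosets of its subgroups.

\begin{corollary}\label{cohen}
Let $p\ne2$, let $G$ be a discrete group, and let $E$ be an infinite Sidon set in an abelian subgroup $\Gamma\subseteq G$.
Put $I(E):=\{u\in A_p(G)\mid u\vert_E=0\}$.
Then
\begin{equation}\label{split}
A_p(G)=c_0(E)\oplus I(E)
\end{equation}
is a direct sum of closed ideals, and the following assertions hold:
\begin{enumerate}[{\rm(i)}]
\item\label{cohen1} The function $\chi_E$ is an idempotent multiplier of $A_p(G)$, and a pointwise limit of a bounded net in $A_p(G)$, but $E$ is not in the coset ring of~$G$.
\item\label{cohen2} If $G$ is amenable, then $I(E)$ has a bounded approximate identity.
\item\label{cohen3} Every permutation of $G$ whose set of fixed points is $G\setminus E$ induces an automorphism of $A_p(G)$, but its graph is not in the coset ring of $G\times G$.
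\item\label{cohen4} The center of $A_p(G)^{**}$, for either Arens product, is strictly larger than $A_p(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Extension by zero is a contraction $A_p(\Gamma)\to A_p(G)$.
By Theorem~\ref{sidon}, the norm of $A_p(G)$ is therefore equivalent to the supremum norm on the functions with finite support in~$E$.
Hence $c_0(E)$ is a closed ideal of $A_p(G)$, and the functions $\chi_F$ with $F\subseteq E$ finite form a bounded net.
For $u\in A_p(G)$ one has $\chi_Eu\in c_0(E)$ and
$\norm{\chi_Eu}_{A_p}\le C\norm{u}_\infty\le C\norm{u}_{A_p}$.
This proves \eqref{split} and the first part of \eqref{cohen1}.

If $E$ were in the coset ring of $G$, it would be in that of $\Gamma$, so $\chi_E$ would be the Fourier transform of a measure on the dual group of~$\Gamma$.
A measure whose spectrum is a Sidon set has a square-integrable density \cite[\S5.7]{Rd62}.
Thus $E$ would be finite, a contradiction.

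For \eqref{cohen2}, multiply a bounded approximate identity of $A_p(G)$ by $1-\chi_E$.

A permutation as in \eqref{cohen3} acts as an automorphism on the first summand in \eqref{split} and as the identity on the second.
If its graph were in the coset ring of $G\times G$, then intersecting with the diagonal subgroup would show that $G\setminus E$ is in the coset ring of $G$, contrary to \eqref{cohen1}.

Finally, \eqref{split} gives $A_p(G)^{**}=\ell^\infty(E)\oplus I(E)^{**}$ as a direct sum of algebras.
The first summand is commutative, hence central, and it is not contained in $A_p(G)$.
\end{proof}

\begin{remark}
For $p=2$ and $G$ abelian, each of the four assertions is false: see \cite{Co60a}, \cite{FKLS03}, \cite{Co60b}, and \cite{LL93}, respectively.
Assertion \eqref{cohen4} does hold for $p=2$ on groups that contain a non-abelian free group, by a theorem of Losert (see \cite[\S5]{LU26}).
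\end{remark}

Inequality \eqref{lacunary} also has a consequence outside harmonic analysis.
A Banach space is a \emph{Grothendieck space} if weak$^*$ convergent sequences in its dual converge weakly.
The algebra $\Bc(\ell^2)$ of bounded operators has this property \cite{Pf94}, and it has been asked whether $\Bc(\ell^p)$ does (see \cite{GK21}).

\begin{corollary}
If $p\ne2$, then $\Bc(\ell^p)$ has a complemented subspace isomorphic to $\ell^1$, and so it is not a Grothendieck space.
\end{corollary}

\begin{proof}
Let $E:=\{2^j\mid j\ge0\}$.
For $T\in\Bc(\ell^p(\ZZ))$, average $\lambda(-n)T\lambda(n)$ in the weak operator topology with respect to an invariant mean on~$\ZZ$.
The result is convolution by a function $k_T$ with $\norm{k_T}_{CV_p}\le\norm{T}$.
By \eqref{lacunary}, the map $T\mapsto k_T\vert_E$ is bounded into $\ell^1(E)$.
It is a left inverse of the contraction that sends $k\in\ell^1(E)$ to convolution by~$k$.
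The Grothendieck property passes to complemented subspaces, and $\ell^1$ does not have it.
\end{proof}

\section{Weak sequential completeness holds on some non-compact groups}

We now show that Theorem~\ref{main} does not extend to all non-compact groups (Theorem~\ref{fell}).
The tool is a gliding hump argument of a well-known kind; compare \cite{Lw77}.

\begin{definition}
A \emph{good decomposition} of a Banach space $\Yc$ is a sequence $(D_n)_{n\in\NN}$ of bounded projections with the following properties.
First, $D_mD_n=0$ for $m\ne n$, and $\sum_nD_ny=y$ for all $y\in\Yc$.
Second, writing $D_I:=\sum_{n\in I}D_n$, there are constants $C$ and $s\in[1,\infty)$ with
\begin{equation}\label{lower}
\Big(\sum_k\norm{D_{I_k}y}^s\Big)^{1/s}\le C\norm{y}
\end{equation}
for all $y\in\Yc$ and all pairwise disjoint finite sets $I_k\subseteq\NN$.
\end{definition}

Every unconditional Schauder decomposition of an $L^p$ space is good, since $L^p$ has cotype $\max\{2,p\}$.
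If $(D_n)$ is a good decomposition of $\Yc$, then by Minkowski's inequality $(D_n\otimes{\rm id})$ is a good decomposition of $\Yc\hotimes\Zc$ for every Banach space~$\Zc$.
A good decomposition induces one on each closed subspace invariant under all $D_n$, and on the quotient by such a subspace.

\begin{lemma}\label{hump}
If $(D_n)$ is a good decomposition of $\Yc$ and every $D_n\Yc$ is weakly sequentially complete, then so is~$\Yc$.
\end{lemma}

\begin{proof}
By \eqref{lower} and Cauchy's criterion, the series $D_Iy=\sum_{n\in I}D_ny$ converges for every $I\subseteq\NN$, and $\norm{D_I}\le C$.
Let $(y_k)$ be weakly Cauchy, and let $x_n\in D_n\Yc$ be the weak limit of $(D_ny_k)_k$.
The sums $\sum_{n\le N}x_n$ are bounded by $C\sup_k\norm{y_k}$.
Applying \eqref{lower} to them shows that $\sum_nx_n$ converges.
After subtracting this sum from every $y_k$, we may assume that $D_ny_k\to0$ weakly for each~$n$.
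We claim that then $y_k\to0$ weakly.

Otherwise $\psi(y_k)\to1$ for some $\psi\in\Yc^*$.
Put $N_0:=0$.
Given $N_{k-1}$, Mazur's theorem provides a convex combination $v_k$ of $\{y_l\mid l\ge k\}$ with $\norm{\sum_{n<N_{k-1}}D_nv_k}\le1/k$.
Choose $N_k>N_{k-1}$ with $\norm{\sum_{n\ge N_k}D_nv_k}\le1/k$.
Then $\norm{v_k-D_{I_k}v_k}\le2/k$, where $I_k:=\{n\mid N_{k-1}\le n<N_k\}$.

Let $I$ be the union of the sets $I_k$ with $k$ even.
Then $\psi(D_Iv_k)$ tends to $1$ along the even integers and to $0$ along the odd ones.
This is impossible, since $(v_k)$ is weakly Cauchy.
\end{proof}

\begin{example}\label{compact}
We recall why $A_p(G)$ is weakly sequentially complete when $G$ is compact.
Any sequence in $L^p(G)\hotimes L^{p'}(G)$ lies in a complemented subspace $L^p(G,\Sigma)\hotimes L^{p'}(G)$, where $\Sigma$ is a countably generated $\sigma$-algebra.
The space $L^p(G,\Sigma)$ has an unconditional basis and $L^{p'}(G)$ is reflexive.
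So Lemma~\ref{hump} shows that $L^p(G)\hotimes L^{p'}(G)$ is weakly sequentially complete.

Averaging over simultaneous right translations in the two factors defines a contractive projection $R$ with $QR=Q$.
The tensor $Rt$ has integral kernel $(x,y)\mapsto(Qt)(yx^{-1})$.
By the approximation property of $L^p(G)$, it vanishes if $Qt=0$.
Hence $Q$ maps the range of $R$ isomorphically onto $A_p(G)$.
\end{example}

The group in the next theorem is Fell's example of a non-compact group with countable unitary dual (see \cite{Ba72}).

\begin{theorem}\label{fell}
Let $\ell$ be a prime and let $G:=\QQ_\ell\rtimes\ZZ_\ell^\times$, with the product $(x,t)(x',t')=(x+tx',tt')$.
Then $A_p(G)$ is weakly sequentially complete for every $p\in(1,\infty)$.
\end{theorem}

\begin{proof}
For $n\ge1$ consider the subgroups
$$
K_n:=\ell^n\ZZ_\ell\times(1+\ell^n\ZZ_\ell),\qquad H_n:=\ell^{-n}\ZZ_\ell\times\{1\}.
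$$
The $K_n$ are compact and open and decrease to $\{\one\}$.
The $H_n$ are compact and normal and increase to $\QQ_\ell\times\{1\}$.
Let $1<q<\infty$.
The conditional expectations $E_{K_n}$ tend strongly to the identity on $L^q(G)$.
The conditional expectations $E_{H_n}$ tend strongly to $0$, since for $a\in C_c(G)$ one has $\norm{E_{H_n}a}_\infty\to0$ and $\norm{E_{H_n}a}_1\le\norm{a}_1$.

Martingale differences are unconditional in $L^q$ \cite{Bu66}.
We apply this on the compact open subgroups $\ell^{-n}\ZZ_\ell\rtimes\ZZ_\ell^\times$, which exhaust~$G$.
It follows that both sequences
\begin{gather}
E_{K_1},\ E_{K_2}-E_{K_1},\ E_{K_3}-E_{K_2},\ \dots\label{decK}\\
{\rm id}-E_{H_1},\ E_{H_1}-E_{H_2},\ E_{H_2}-E_{H_3},\ \dots\label{decH}
\end{gather}
are good decompositions of $L^q(G)$.
By \eqref{average}, these operators preserve the kernel of $Q$ when they act on either factor of $L^p(G)\hotimes L^{p'}(G)$.
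They thus induce good decompositions of $A_p(G)$, by right averages and by left averages.

We apply Lemma~\ref{hump} to \eqref{decK}, first on the right and then on the left.
This reduces the problem to the space $\Yc_n$ of $K_n$-bi-invariant functions in $A_p(G)$, for a fixed~$n$.
Since the groups $H_j$ are normal, \eqref{decH} induces a good decomposition of~$\Yc_n$.
Its $j$-th summand consists of functions $u\in\Yc_n$ with mean zero on every coset of~$H_j$.
By Lemma~\ref{hump}, it suffices to show that these functions form a finite-dimensional space.

For $s\in1+\ell^n\ZZ_\ell$ one has $(0,s)\in K_n$ and $(0,s)(x,t)(0,s)^{-1}=(sx,t)$.
So $u(\cdot,t)$ is constant on $x+x\ell^n\ZZ_\ell$.
If $\vert x\vert_\ell\ge\ell^{n+j}$, this set contains $x+\ell^{-j}\ZZ_\ell$.
Then $u$ is constant on the coset $(x,t)H_j$, and hence vanishes there.
Therefore $u$ is supported in a compact set that depends only on $n$ and~$j$.
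That set meets only finitely many cosets of $K_n$, which finishes the proof.
\end{proof}

\begin{remark}
The group in Theorem~\ref{fell} contains $\QQ_\ell$ as a closed cocompact normal subgroup, and $A_p(\QQ_\ell)$ contains $c_0$ for $p\ne2$ by Theorem~\ref{main}.
So weak sequential completeness of $A_p$ does not pass to closed subgroups, and the invariant neighborhood cannot be omitted from Lemma~\ref{invariant}.

We have not characterized weak sequential completeness of $A_p(G)$ for all locally compact groups.
In particular, our results do not decide the case of infinite discrete groups whose abelian subgroups are all finite, nor that of the Euclidean motion groups $\RR^n\rtimes{\rm SO}(n)$ with $n\ge2$.
\end{remark}

\end{document}
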